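\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title[Regularity of local semiflows]{A short proof of the regularity of
finite-dimensional local semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filipovi\'c and Teichmann proved that a continuous local semiflow of
$C^k$-maps on a finite-dimensional manifold with boundary, whose tangent
maps are invertible for small times, is jointly $C^k$ and extends to a
local $C^k$-flow near interior points. We give a short proof. One time
integral of the semiflow is a chart in which the orbits solve an ordinary
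differential equation with $C^k$ right-hand side.
\end{abstract}
\maketitle

\section{Introduction}

Fix $1\le k\le\infty$ and an $n$-dimensional $C^k$-manifold $M$ with
boundary $\partial M$, which may be empty. Let $U\subset M$ be open and
$\epsilon>0$. A map $Fl:[0,\epsilon[\times U\to M$, also written
$Fl_t(x)=Fl(t,x)$, is a \emph{continuous local semiflow of $C^k$-maps} if
\begin{enumerate}
\item $Fl$ is continuous;
\item $Fl_0(x)=x$ for $x\in U$, and $Fl_s(Fl_t(x))=Fl_{s+t}(x)$ whenever
$s,t\ge0$, $s+t<\epsilon$ and both $x$ and $Fl_t(x)$ lie in $U$;
\item each $Fl_t:U\to M$ is $C^k$.
\end{enumerate}
Charts take values in $\R^n_{\ge0}=\{x\in\R^n:x_n\ge0\}$. Derivatives are
one-sided on the boundary and at $t=0$.

The main theorem of Filipovi\'c and Teichmann \cite[Theorem~2.4]{FT}
says that, under an invertibility assumption, $Fl$ is $C^k$ in $(t,x)$
and can be run backwards near interior points. We reprove it in full as
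Theorem~\ref{main}. Its model is the following result of Bochner and
Montgomery \cite{BM}; see also \cite{MZ}.

\begin{theorem}\label{classical}
If $\partial M=\emptyset$, every continuous action of $\R$ on $M$ by
$C^k$-maps is a $C^k$-map $\R\times M\to M$.
\end{theorem}

For semiflows an additional assumption is needed, as the familiar example
of extinction in finite time shows.

\begin{example}
For finite $k$ the formula
\[
Fl_t(x)=\operatorname{sgn}(x)\,\max\{|x|^{1/(k+1)}-t,\,0\}^{k+1}
\]
defines a continuous semiflow of $C^k$-maps on $\R$. It is not jointly
$C^1$, since $DFl_0(0)=1$ while $DFl_t(0)=0$ for $t>0$.
\end{example}

The proof in \cite{FT} follows \cite{MZ} and has four stages. A category
lemma and the semigroup law give joint continuity of $D_xFl$. Then the
time derivative is constructed. An induction over jets gives the higher
derivatives. Finally the semiflow is inverted. The short proof of
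Theorem~\ref{classical} by Chernoff and Marsden \cite{CM} also passes
through joint continuity of the space derivatives, and then appeals to
the theory of linear semigroups. In Banach spaces, Elin
\cite[Theorem~4.1]{El} obtains differentiability in time with continuity
of the space derivatives as a hypothesis.

We use the integral $H=\int_a^bFl_s\,ds$ as a chart. With $a=0$ this
integral belongs to the classical proof, and it appears in
\cite[Lemma~2.2]{FT}. The idea of taking it as a change of coordinates,
in which a $C^k$-flow has a $C^k$ generator, is due to Dorroh \cite{Do}
and was developed by Hart \cite{Ha}; see also \cite{CS,Ey}. Integrating a
semigroup that is only known to be measurable and locally bounded is an
old device of the linear theory \cite{Du}.\footnote{The descriptions of
\cite{BM,CM,Do,Du,Ha,MZ} rest on recollection and on the accounts in
\cite{El,Ey,FT}. No result of these works is used in our proofs.}

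Our observation is that Dorroh's chart can be constructed before anything
is known about the continuity of the derivatives in time, provided that
$[a,b]$ is not required to start at $0$. A bound for the derivatives on
\emph{some} time interval is then enough, and Baire's theorem gives one
for all orders up to any finite $k$ at once. In this chart the semiflow
is given by a differential equation. Thus joint continuity of the
derivatives, the higher derivatives and the backward flow need no
separate arguments, and no operator semigroups are involved.

Besides Baire's theorem, dominated convergence and the inverse function
theorem, we use two textbook facts. First, the indefinite integral of a
bounded measurable function has that function as its derivative almost
everywhere (Lebesgue). Second, for a $C^k$-vector field $\xi$ on an open
set $O\subset\R^n$, $1\le k\le\infty$, the solutions of $\dot z=\xi(z)$
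are determined by their initial values and form a local flow, which is
$C^k$ on an open neighborhood of $\{0\}\times O$ in $\R\times O$
\cite[Chapter~IV, \S1]{La}.

Section~\ref{secproof} contains the proof, and Section~\ref{secappl}
recovers the application to invariant submanifolds of Banach spaces.
Boundary points will be handled by the usual reflection formula
\cite{He}, which we record first.

\begin{lemma}\label{reflection}
Let $k$ be finite, let $B\subset\R^n$ be an open ball centered on
$\{x_n=0\}$, and put $B_+=B\cap\R^n_{\ge0}$. A continuous map
$f:[0,\tau]\times B_+\to\R^n$ for which every $f_s=f(s,\cdot)$ is $C^k$
extends to $[0,\tau]\times B$ with the same two properties.
\end{lemma}

\begin{proof}
Solve the Vandermonde system $\sum_{j=1}^{k+1}c_j(-1/j)^m=1$,
$0\le m\le k$, and set $f_s(x',x_n)=\sum_jc_jf_s(x',-x_n/j)$ for $x_n<0$.
The space derivatives of orders $0,\dots,k$ from the two sides agree on
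$\{x_n=0\}$.
\end{proof}

\section{The classical proof shortened}\label{secproof}

The chart comes from the following lemma, in which the semigroup law
plays no part.

\begin{lemma}\label{chart}
Let $k$ be finite, $\tau>0$, $B\subset\R^n$ open, $x_0\in B$, and let
$f:[0,\tau]\times B\to\R^n$ be continuous. Suppose that every $f_s$ is
$C^k$ and every $Df_s(x_0)$ is invertible. Then there are $0<a<b<\tau$
such that
\[
H(x)=\int_a^bf_s(x)\,ds
\]
is a $C^k$-diffeomorphism from an open neighborhood $W\subset B$ of $x_0$
onto an open subset of $\R^n$.
\end{lemma}

\begin{proof}
Take an open coordinate cube $Q$ around $x_0$ with
$\overline Q\subset B$, and put
\[
N(s)=\max_{|\alpha|\le k}\,\sup_{x\in Q}|\partial^\alpha f_s(x)|<\infty.
\]
Let $\Delta_h^\alpha$ be obtained from $\partial^\alpha$ by replacing each
$\partial_i$ with the difference quotient
$g\mapsto(g(\cdot+he_i)-g)/h$. Let $|\alpha|\le k$, $h>0$ and
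$x,x+h\alpha\in Q$. By the fundamental theorem of calculus,
$\Delta_h^\alpha f_s(x)$ is a weighted average of $\partial^\alpha f_s$
over the box with opposite corners $x$ and $x+h\alpha$. So it has norm at
most $N(s)$, and it tends to $\partial^\alpha f_s(x)$ as $h\downarrow0$.
It is also continuous in $s$. Hence $\partial^\alpha f_s(x)$ is
measurable in $s$, and
\[
N(s)=\sup_{\alpha,h,x}|\Delta_h^\alpha f_s(x)|
\]
is a supremum of continuous functions. The sets $\{N\le m\}$,
$m\in\mathbb N$, are therefore closed. They cover $[0,\tau]$, so by
Baire's theorem one of them contains a nonempty open interval $J$.

For any $a<b$ in $J$, dominated convergence now shows that $H$ is $C^k$
on $Q$ and may be differentiated under the integral sign. By Lebesgue's
theorem we can choose $a\in J$ such that
\[
\frac{DH(x_0)}{b-a}=\frac1{b-a}\int_a^bDf_s(x_0)\,ds
\longrightarrow Df_a(x_0)\qquad\text{as }b\downarrow a.
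\]
The limit is invertible. Hence so is $DH(x_0)$ for $b$ close to $a$, and
the inverse function theorem applies.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.4]{FT}}]\label{main}
Let $1\le k\le\infty$, and let $Fl:[0,\epsilon[\times U\to M$ be a
continuous local semiflow of $C^k$-maps on a finite-dimensional
$C^k$-manifold $M$ with boundary. Assume that for each $x\in U$ there is
$\epsilon_x>0$ such that
\begin{equation}\label{inv}
T_xFl_t\text{ is invertible for }0\le t\le\epsilon_x.
\end{equation}
Then $Fl$ is $C^k$ on $[0,\epsilon[\times U$. Moreover, for each
$x_0\in U\setminus\partial M$ there are an open neighborhood
$V\subset U\setminus\partial M$ of $x_0$, a number $0<\delta<\epsilon$
and a local $C^k$-flow $\widetilde{Fl}$ on $M$, whose domain contains
$[-\delta,\delta]\times V$, such that $\widetilde{Fl}=Fl$ on
$[0,\delta]\times V$.
\end{theorem}

\begin{proof}
Suppose first that $k$ is finite, and fix any $x_0\in U$. Use a chart to
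identify a neighborhood $\Omega\subset U$ of $x_0$ with an open subset of
$\R^n_{\ge0}$. By continuity there are
$0<\tau<\min\{\epsilon,\epsilon_{x_0}\}$ and an open ball $B\subset\R^n$
centered at $x_0$ such that $B_+=B\cap\R^n_{\ge0}$ and
$Fl([0,\tau]\times B_+)$ lie in $\Omega$. Put $f_s=Fl_s|_{B_+}$ for
$0\le s\le\tau$. If $x_0\notin\partial M$, take $B$ so small that
$B=B_+$. Otherwise extend the $f_s$ to $B$ by Lemma~\ref{reflection}.

Let $a,b,H,W$ be given by Lemma~\ref{chart}. Then
\[
\xi=(f_b-f_a)\circ H^{-1}
\]
is a $C^k$-vector field on $H(W)$. If $\Phi$ denotes its local flow, then
$\widetilde{Fl}_t=H^{-1}\circ\Phi_t\circ H$ is a local $C^k$-flow on $W$.
Choose $0<\delta<\tau-b$ and a neighborhood $V\subset W\cap B_+$ of
$x_0$, open in $M$, such that $\widetilde{Fl}$ is defined on
$[-\delta,\delta]\times V$ and $Fl([0,\delta]\times V)\subset W\cap B_+$.

Let $x\in V$ and $0\le t\le\delta$. Since $Fl_t(x)\in B_+\subset U$, the
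semigroup law gives $f_s(Fl_t(x))=f_{s+t}(x)$ for $a\le s\le b$.
Therefore
\[
z(t):=H(Fl_t(x))=\int_{a+t}^{b+t}f_s(x)\,ds.
\]
The integrand is continuous, so $z$ is differentiable, and
\[
\dot z(t)=f_{b+t}(x)-f_{a+t}(x)=(f_b-f_a)(Fl_t(x))=\xi(z(t)).
\]
Uniqueness of solutions yields $z(t)=\Phi_t(H(x))$, that is,
\begin{equation}\label{equal}
Fl=\widetilde{Fl}\quad\text{on }[0,\delta]\times V.
\end{equation}
If $x_0\notin\partial M$, then $W\subset B\subset U\setminus\partial M$,
and $\widetilde{Fl}$ is the required local flow.

Whether or not $x_0\in\partial M$, \eqref{equal} shows that $Fl$ is $C^k$
on $[0,\delta]\times V$. So for every fixed $r\in[0,\epsilon[$ the map
\[
Fl(t,x)=Fl_r(Fl(t-r,x)),\qquad
r\le t<\min\{r+\delta,\epsilon\},\quad x\in V,
\]
is $C^k$ in $(t,x)$. Each point of $[0,\epsilon[$ has one of these time
intervals as a relative neighborhood, and $x_0$ was arbitrary. Hence $Fl$
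is $C^k$ on $[0,\epsilon[\times U$.

If $k=\infty$, the above applies to every finite order, so $Fl$ is
smooth. At an interior point, carry out the construction with $k=1$. The
diffeomorphism $H$ is now the integral of a smooth map, so $H$, $H^{-1}$,
$\xi$ and $\widetilde{Fl}$ are smooth.
\end{proof}

\begin{remark}
The proof gives slightly more at a boundary point. By \eqref{equal}, the
semiflow is there, in a chart, the restriction of a local $C^k$-flow on
an open subset of $\R^n$, for finite $k$. The reflected maps $f_s$ need
not satisfy the semigroup law, which was used only on $B_+$.
\end{remark}

\section{Applications}\label{secappl}

For an action of $\R$ every $Fl_t$ is a diffeomorphism, so \eqref{inv}
holds. Theorem~\ref{main} and the identity $Fl_t=Fl_r\circ Fl_{t-r}$ then
give Theorem~\ref{classical}.

On invariant submanifolds of a Banach space, \eqref{inv} is checked by
the following argument, which is taken from the proof of
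\cite[Theorem~3.1]{FT}.

\begin{corollary}\label{sub}
Let $O$ be open in a Banach space $X$, and let
$Fl:[0,\epsilon[\times O\to X$ be a continuous local semiflow of
$C^k$-maps such that $DFl_t(x)y\to y$ as $t\downarrow0$, for all $x\in O$
and $y\in X$. Let $M\subset X$ be a finite-dimensional $C^k$-submanifold
with boundary, and let $U\subset M\cap O$ be open in $M$ with
$Fl([0,\epsilon[\times U)\subset M$. Then the conclusions of
Theorem~\ref{main} hold for the restriction of $Fl$ to
$[0,\epsilon[\times U$.
\end{corollary}

\begin{proof}
Let $x\in U$. As $T_xM$ has finite dimension, $DFl_t(x)|_{T_xM}$
converges in operator norm to the inclusion $T_xM\to X$. For small $t$ it
is therefore injective, and so it is an isomorphism onto $T_{Fl_t(x)}M$.
This is \eqref{inv}.
\end{proof}

For instance, let $Fl_t=S_t$ be a strongly continuous linear semigroup
with generator $A$. The orbits starting in $U$ are then $C^k$ up to
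$t=0$, so $U\subset D(A^k)$, and $A|_U=\partial_tFl(0,\cdot)$ is a
$C^{k-1}$-vector field. The results on semilinear equations and interest
rate models in \cite[Section~3]{FT} depend on Section~2 of that paper
only through its Theorem~2.4, so the proof above serves for them as well.

\end{document}
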